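\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\bb}{\mathfrak b}
\newcommand{\inv}{^{-1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qH}{\operatorname{qH}}

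\title{Landau-Ginzburg models for flag varieties over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pech and Rietsch embedded the Dubrovin connection of an odd-dimensional quadric into the Gauss-Manin system of its mirror, by sending Schubert classes to homogeneous coordinates. Chow later proved that the two connections are isomorphic over $\C$ for every flag variety. In this paper we prove the mirror theorem over $\Z$ for every flag variety, equivariantly and with no prime inverted. Firstly we show that the twisted de Rham complex of Rietsch's Landau-Ginzburg model is a resolution of the integral Dubrovin connection, so that the theorem holds in every characteristic. Secondly we show that the classes of polynomials correspond exactly to quantum cohomology with the quantum parameters not inverted. Thirdly we prove that an extremal Pl\"ucker coordinate represents its Schubert class if and only if the two have the same degree. For a cominuscule variety this accounts for the whole Schubert basis.
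\end{abstract}

\maketitle

\section{Introduction}

The quantum cohomology of a flag variety $X=G^\vee/P^\vee$ has a distinguished basis over the integers, given by the Schubert classes. The mirror of $X$, which Rietsch \cite{Rie} constructed from the Langlands dual group $G$, is also defined over the integers. In this paper we show that mirror symmetry identifies these two integral structures, and we determine when an extremal Pl\"ucker coordinate on the mirror represents its Schubert class.

Our starting point is the work of Pech and Rietsch \cite{PR} on the quadric $Q_{2m-1}$. They wrote its mirror as a rational function of the homogeneous coordinates $p_0,\dots,p_{2m-1}$ on a projective space. For $Q_3$, with $p_0=1$, it is
\[
\W=p_1+\frac{p_2^2}{p_1p_2-p_3}+q\,\frac{p_1}{p_3}.
\]
They proved that $\sigma_j\mapsto[p_j\omega]$, where $\omega$ is a volume form, embeds the complex Dubrovin connection into the Gauss-Manin system of $\W$, and that this map is bijective for $Q_3$ \cite[Theorem~11.1]{PR}.

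For a general flag variety $X$ of dimension $n$, the mirror is a function $\W$ on an open subscheme $Y$ of an affine space $U'\cong\mathbb A^n_\Z$. This affine space is the big cell in a flag variety of $G$. We write $q$ for the quantum parameters and $h$ for the equivariant parameters.

\subsection{The Dubrovin connection}
Let $K$ be the de Rham complex of $Y$ over $\Z[q^{\pm1},h,\hbar]$, with differential twisted by $\W$ and $h$. De Rham cohomology over $\Z$ need not be finitely generated, as the affine line already shows. Our first main result, Theorem~\ref{t:main}, says that $K$ nevertheless has cohomology only in degree $n$, and that there is an isomorphism of modules with connection
\[
\Phi:H^n(K)\overset{\sim}\longrightarrow \qH^*_{T^\vee}(X,\Z)[q\inv,\hbar],\qquad \Phi[\omega]=1 .
\]
Moreover $\Phi$ maps the $\Z[q,h,\hbar]$-span of the classes $[f\omega]$, with $f\in\Z[U']$, onto $\qH^*_{T^\vee}(X,\Z)[\hbar]$. The isomorphism is compatible with every base change, and in particular with reduction modulo any prime. The existence of $\Phi$ over $\C$ is a theorem of Chow \cite{Ch2}, which we use in the proof.

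\subsection{Pl\"ucker coordinates and Schubert classes}
To a suitable dominant weight $\lambda$ and a Weyl group element $v$ are attached a Pl\"ucker coordinate $p_{v,\lambda}\in\Z[U']$ and a Schubert class $\tau_v$. Their degrees are $\hgt(\lambda-v\lambda)$ and $\ell(v)$. Our second main result, Theorem~\ref{t:plucker}, is
\[
\Phi[p_{v,\lambda}\,\omega]=\tau_v\quad\Longleftrightarrow\quad \hgt(\lambda-v\lambda)=\ell(v).
\]
There are no correction terms in $q$, $h$ or $\hbar$. If $X$ is cominuscule, then every Schubert class is obtained in this way. Thus the Pl\"ucker coordinates are a $\Z[q^{\pm1},h,\hbar]$-basis of $H^n(K)$ for Grassmannians, quadrics, Lagrangian and maximal orthogonal Grassmannians, and the two exceptional cominuscule varieties. For other $X$ the remaining Schubert classes have polynomial representatives by Theorem~\ref{t:main}, but we do not give a closed formula for them.

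\subsection{Quantum cohomology}
Setting $\hbar=0$ shows that the Jacobi ring over $\Z$ is the integral equivariant quantum cohomology ring with $q$ inverted, see Corollary~\ref{c:all}. This includes the primes at which the two root lengths cause the usual presentation to degenerate. For instance, in characteristic $2$ the superpotential of $Q_3$ has a single critical point, of multiplicity four.

\section{Overview of earlier mirror theorems}

\paragraph{\bf Explicit models.} Before \cite{Ch2}, embeddings of the Dubrovin connection taking Schubert classes to Pl\"ucker coordinates were found for Grassmannians \cite{MR} and quadrics \cite{PR,PRW}. Superpotentials in Pl\"ucker coordinates are known for all cominuscule varieties \cite{SW}. They are also known for type $A$ flag varieties \cite{LRYZ}, where minors are related to Schubert classes in the Jacobi ring. All of this work is over $\C$.

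\vskip .2cm
\paragraph{\bf The complex mirror theorem.} Lam and Templier \cite{LT} proved that the two connections are isomorphic for minuscule flag varieties. Chow \cite{Ch2} proved this for all flag varieties, equivariantly and with $q$ inverted. In particular the embedding of \cite{PR} is known to be bijective over $\C$. Chow also describes his isomorphism through the affine Grassmannian. Theorem~\ref{t:plucker} is what this description and the geometric Satake correspondence lead one to expect, although our proof is different. Extensions to big quantum cohomology, again over $\C$, are given in \cite{Hu,HLYZZ}.

\vskip .2cm
\paragraph{\bf The Peterson presentation.} Rietsch \cite{Rie} identified the critical locus of her superpotential with a stratum of the Peterson variety \cite{Pet}. Building on Yun and Zhu \cite{YZ}, Chow \cite{Ch1} proved Peterson's presentation of quantum cohomology after inverting $2$ in types $B$, $C$, $F$ and $3$ in type $G$. This concerns only the case $\hbar=0$.

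\vskip .2cm
\paragraph{\bf Methods.} Our equations for the critical scheme are the coadjoint form of Peterson's, as in \cite{Rie}. The Bruhat arguments of Section~\ref{s:crit} follow ideas of Kostant \cite{Kos} and Peterson. Relations in the Gauss-Manin system are produced by vector fields, as in \cite{MR,PR}. Weyl symmetry and leading terms at a fixed point are also used in \cite{Ch3}.

\section{Plan of the paper}

In Section~\ref{s:model} we define the LG model over $\Z$ and state the two theorems. Section~\ref{s:crit} introduces polynomial vector fields on $U'$ and uses them to study the critical scheme in all characteristics. In Section~\ref{s:GM} these vector fields give a positively graded subcomplex of $K$, from which we compute the cohomology of $K$. Section~\ref{s:compare} compares the result with quantum cohomology, one prime at a time. Section~\ref{s:plucker} treats Pl\"ucker coordinates. In the last section we return to odd quadrics.

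\section{The Lie-theoretic LG model over $\Z$}\label{s:model}

\subsection{Notation for $G$}
Let $G$ be a split, simple, simply connected group scheme over $\Z$. Fix a maximal torus $T$, opposite Borel subgroups $B=TU$ and $B_-=TU_-$, and a Chevalley basis with root vectors $e_\alpha$ and generators $e_i,f_i$ for $i\in I$. We write $Q$ for the root lattice, $\varpi_i$ and $\varpi_i^\vee$ for the fundamental weights and coweights, and $\rho=\sum\varpi_i$. Put $\lambda^*=-w_0\lambda$ and $\alpha_{i^*}=\alpha_i^*$. Elements $v$ of the Weyl group $W$ are lifted to $\dot v\in G(\Z)$ along reduced words, using $\dot s_i=\exp(-e_i)\exp(f_i)\exp(-e_i)$.

We write $z=z_++z_-$ according to $\g=\uu\oplus\bb_-$. Weights are regarded as linear forms on $\g$ that vanish on the root spaces. Let $\psi_i$ be the additive character of $U$, or of $\uu$, dual to $e_i$.

Fix $I_P\subsetneq I$ and put $J=I\setminus I_P$. Let $P$ and $P'$ be the standard parabolic subgroups attached to $I_P$ and $I_P^*$, with Levi subgroups $L$ and $L'$. Put $U_L=U\cap L$ and $U_{L'}=U\cap L'$. Let $U'$ be the unipotent radical of $P'$, let $R'$ be its set of roots, and put $n=|R'|$. Finally set
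\[
w=w_Pw_0 ,
\]
where $w_P$ is the longest element of $W_P$. Then $-wR'$ is the set of roots of the unipotent radical of $P$. Conjugation by $\dot w$ maps $U_{L'}$ to $U_L$ and matches their Chevalley generators \cite[Proposition~9.3.5]{Spr}.

We use variables $q_i$ for $i\in J$ and $h_i$ for $i\in I$. Put $q_i=1$ for $i\in I_P$, and set
\[
\A=\Z[q,h,\hbar],\qquad \A_q=\A[q\inv],\qquad h=\sum h_i\varpi_i,\qquad \psi=\sum\psi_i,\qquad\psi_q=\sum q_i\psi_i .
\]

\subsection{Definition of the LG model}
Let $Y\subset U'$ be the open subscheme where $\dot wu\in UB_-$. For $u\in Y$ write
\[
b=u_1\dot w u,\qquad u_1\in U,\quad b\in B_-,
\]
and let $\gamma\in T$ be the torus part of $b$. The function $\Delta=\gamma^{-\rho}$ is a generalised minor of $\dot wu$. It lies in $\Z[U']$, and $Y=\{\Delta\neq0\}$. Let $du$ be a generator of the invariant top forms on $U'$.

\begin{defn}
The superpotential, the volume form and the twisting form are
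\[
\W=\psi_q(u_1)+\psi(u),\qquad \omega=\frac{du}{\Delta},\qquad \eta=d\W-\sum_{i\in I}h_i\,d\log\gamma^{\varpi_i}.
\]
Let $K$ be the complex $\Omega^\bullet(Y/\Z)\otimes\A_q$ with differential $D=\hbar d+\eta\wedge$. The \emph{Gauss-Manin system} is $\G=H^n(K)$, with the operators
\[
\nabla_i=\hbar q_i\partial_{q_i}+q_i\psi_i(u_1),\qquad i\in J .
\]
The \emph{Jacobi ring} is the coordinate ring of the zero scheme of $\eta$ in $Y\times\operatorname{Spec}\Z[q^{\pm1},h]$.
\end{defn}

Over $\C$ this is Rietsch's mirror in the form used in \cite{LT} and \cite[Section~4]{Ch3}. Indeed $(t,u)\mapsto tb$ identifies $Z(L)\times Y$ with $B_-\cap UZ(L)\dot wU$ in the adjoint group, where $q_i=\alpha_i(t)$. Up to a constant, $\omega$ is the volume form with simple poles along the boundary used there.

The torus acts on $Y$ by $u\mapsto sus\inv$, and under this action
\begin{equation}\label{e:torus}
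u_1\mapsto w(s)\,u_1\,w(s)\inv,\qquad \gamma\mapsto w(s)\,\gamma\,s\inv .
\end{equation}
A function with $f(sus\inv)=\nu(s)f(u)$ has \emph{weight} $\nu$ and \emph{degree} $\hgt\nu$. We use the same words for forms and vector fields. Put $\deg h_i=\deg\hbar=1$ and $\deg q_i=1+\hgt(w_P\alpha_i)$. By \eqref{e:torus}, $\omega$ has weight zero, and $\W$, $D$ and $\nabla_i$ have degree one.

\subsection{The $A$-model and the main theorems}
Let $X=G^\vee/P^\vee$, where $G^\vee$ is the complex adjoint group dual to $G$. We identify $H^*_{T^\vee}(\mathrm{pt},\Z)$ with $\Z[h]$, so that the $h_i$ are the simple roots of $G^\vee$. Let
\[
H=\qH^*_{T^\vee}(X,\Z)[\hbar]=\bigoplus_{v\in W^P}\A\,\sigma_v,\qquad H_q=H[q\inv],
\]
where $\sigma_v$ is the class of the closure of $B^\vee_-vP^\vee/P^\vee$. It has degree $\ell(v)$, and the $q_i$ have the degrees given above. The \emph{Dubrovin connection} is
\[
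\nabla_i=\hbar q_i\partial_{q_i}+\sigma_{s_i}\star,\qquad i\in J.
\]
The restriction of $\sigma_{s_i}$ to the fixed point $vP^\vee$ is $\langle h,\varpi_i^\vee-v\varpi_i^\vee\rangle$. Put $N=|W^P|$.

\begin{theo}\label{t:main}
For every $G$ and $P$ the following hold.
\begin{enumerate}
\item $H^j(K)=0$ for $j\ne n$.
\item There is a unique $\A_q$-linear isomorphism $\Phi:\G\to H_q$ that commutes with the $\nabla_i$ and sends $[\omega]$ to $1$. It preserves degrees.
\item $\Phi$ maps the $\A$-span of the classes $[f\omega]$, $f\in\Z[U']$, onto $H$.
\end{enumerate}
\end{theo}

Let $\lambda$ be a dominant weight fixed by $W_{P'}$. Let $V_\lambda$ be the irreducible representation over $\Q$ with highest weight vector $y_\lambda$, and let $y^*_\lambda$ be the linear form giving the coefficient of $y_\lambda$. For $v\in W$ of minimal length in its coset modulo the stabiliser of $\lambda$, define the \emph{extremal Pl\"ucker coordinate}
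\[
p_{v,\lambda}(u)=\langle y_\lambda^*,\,u\dot v\,y_\lambda\rangle\in\Z[U'].
\]
It has degree $\hgt(\lambda-v\lambda)$. For $v\in W^{P'}$ let $\tau_v$ be the class of the closure of $B^\vee vw_0P^\vee/P^\vee$. These classes form the opposite Schubert basis of $H$, and $\deg\tau_v=\ell(v)$.

\begin{theo}\label{t:plucker}
We have $\Phi[p_{v,\lambda}\omega]=\tau_v$ if and only if $\hgt(\lambda-v\lambda)=\ell(v)$.
\end{theo}

The condition says that $v$ is $\lambda$-minuscule in the sense of Peterson, see \cite{Ste}. If $X$ is cominuscule and $J=\{k\}$, then $\lambda=\varpi_{k^*}$ is a minuscule weight, and the condition holds for every $v\in W^{P'}$.

\section{The critical scheme}\label{s:crit}

\subsection{Polynomial vector fields}
Identify $U'$ with $U_{L'}\backslash U$. Right translation by $x\in\uu$ gives a vector field $\partial_x$ on $U'$ that preserves $du$. We extend $x\mapsto\partial_x$ linearly over functions. Let $\xi_q$ be the linear form on $\g$ equal to $\psi_q$ on $\uu$ and to $h$ on $\bb_-$. Let $\xi$ be its value at $q=1$.

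\begin{lemma}\label{l:basic}
For $z\in\g\otimes\Z[Y]$ and any weight $\mu$,
\[
\eta(\partial_{z_+})=\xi(z)-\xi_q(\Ad(b)z),\qquad \partial_{z_+}\log\gamma^\mu=\mu(\Ad(b)z)-\mu(z).
\]
\end{lemma}

\begin{proof}
The right hand sides vanish when $z$ takes values in $\bb_-$, so we may assume $z=x\in\uu$. The definitions of $u_1$, $b$ and $\W$ make sense for all $u\in U$ with $\dot wu\in UB_-$, and $b$ and $\W$ depend only on $U_{L'}u$. To first order, replacing $u$ by $u(1+\epsilon x)$ replaces $u_1$ by $(1-\epsilon(\Ad(b)x)_+)u_1$ and $b$ by $(1+\epsilon(\Ad(b)x)_-)b$. Both formulas follow.
\end{proof}

For $\alpha\in R'$ define
\[
z_\alpha=\Ad(u\inv)e_{-\alpha},\qquad \zeta_\alpha=\partial_{(z_\alpha)_+},\qquad E_\alpha=\xi(z_\alpha)-\psi_q(\Ad(\dot w)e_{-\alpha}).
\]
Then $\zeta_\alpha$ is a polynomial vector field on $U'$ of weight $\alpha$, and $E_\alpha\in\Z[U'][q,h]$ is homogeneous of degree $\hgt\alpha+1$. We define the divergence of a vector field by $\mathcal L_\zeta\omega=\dv(\zeta)\,\omega$.

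\begin{lemma}\label{l:fields}
\begin{enumerate}
\item The $\zeta_\alpha$ form a basis of the vector fields on $Y$.
\item We have $\eta(\zeta_\alpha)=E_\alpha$ and $\dv(\zeta_\alpha)\in\Z[U']$.
\item The $\Z[U']$-span of the $\zeta_\alpha$ is closed under the Lie bracket.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $b\in B_-$, the map $x\mapsto(\Ad(b\inv u_1)x)_+$ is an automorphism of $\uu\otimes\Z[Y]$. We have $b\inv u_1=u\inv\dot w\inv$, and $\Ad(\dot w\inv)\uu$ is spanned by $\uu_{L'}$ and the $e_{-\alpha}$. The surjection $x\mapsto\partial_x$ kills $\Ad(u\inv)\uu_{L'}$. Hence the $n$ fields $\zeta_\alpha$ generate a free module of rank $n$, and so form a basis.

(2) The element $\Ad(b)z_\alpha=\Ad(u_1\dot w)e_{-\alpha}$ lies in $\uu$. Lemma~\ref{l:basic} therefore gives $\eta(\zeta_\alpha)=E_\alpha$ and $\zeta_\alpha\log\gamma^\rho=-\rho(z_\alpha)$. The latter is a polynomial, and so is the divergence of $\zeta_\alpha$ with respect to $du$.

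(3) The action of $\g$ on $G/B_-$ gives vector fields $a(x)$ on the big cell $U$, namely $a(x)_u=u\,(\Ad(u\inv)x)_+$. The $e_{-\alpha}$ with $\alpha\in R'$ span a Lie subalgebra. Hence the $\Z[U]$-span $\mathfrak A$ of the $a(e_{-\alpha})$ is closed under the bracket. For $l\in U_{L'}$ and $u\in U'$ put
\[
\tilde\zeta_\alpha(lu)=a(\Ad(l)e_{-\alpha})_{lu}=l\cdot a(e_{-\alpha})_u .
\]
Then $\tilde\zeta_\alpha\in\mathfrak A$, and $\tilde\zeta_\alpha$ projects to $\zeta_\alpha$ under $U\to U_{L'}\backslash U$. Write $[\tilde\zeta_\alpha,\tilde\zeta_\beta]=\sum_\delta\varphi_\delta\, a(e_{-\delta})$ with $\varphi_\delta\in\Z[U]$. Restricting to $U'$ and projecting gives $[\zeta_\alpha,\zeta_\beta]=\sum_\delta\varphi_\delta|_{U'}\,\zeta_\delta$.
\end{proof}

\subsection{The Jacobi ring}
Set $\OO=\Z[U'][q,h]/(E_\alpha:\alpha\in R')$.

\begin{prop}\label{p:O}
\begin{enumerate}
\item The Koszul complex of the $E_\alpha$ is a resolution of $\OO$. The ring $\OO$ is free over $\Z[q,h]$, with a homogeneous basis of degrees $\ell(v)$, $v\in W^P$.
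\item $\Delta$ is a unit in $\OO[q\inv]$, and $\OO[q\inv]$ is the Jacobi ring.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $k$ be an algebraically closed field. We claim that $u=1$ is the only common zero of the $E_\alpha$ in $U'(k)$ when $q_i=0$ for $i\in J$ and $h=0$. At such a zero $\xi$ vanishes on $\Ad(u\inv)\uu'_-$, where $\uu'_-$ is the nilradical of the opposite parabolic $P'_-$. Write $u\inv\in b'\dot vP'_-$ with $b'\in B_-$ and $v\in W^{P'}$.

If $v\neq1$, choose $i$ with $v\inv\alpha_i<0$. Then $-v\inv\alpha_i\in R'$, so $e_i\in\Ad(\dot v)\uu'_-$, and $\xi(\Ad(b')e_i)=0$. But $\Ad(b')e_i\in k^*e_i+\bb_-$ and $\xi$ vanishes on $\bb_-$, which is a contradiction. So $u\inv\in P'_-\cap U'=\{1\}$, as claimed.

Thus over every field the $E_\alpha$, $q_i$, $h_i$ are a homogeneous system of parameters in a polynomial ring, and hence a regular sequence. In each degree, the Koszul complexes of $(E_\alpha)$ and of $(E_\alpha,q_i,h_i)$ are finite complexes of free abelian groups of finite rank. They are resolutions over every field, so over $\Z$ they are resolutions of free abelian groups. In particular $\OO/(q,h)$ is free over $\Z$, with Hilbert series
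\[
\prod_{\alpha\in R'}\frac{1-t^{\hgt\alpha+1}}{1-t^{\hgt\alpha}}=\sum_{v\in W^P}t^{\ell(v)} .
\]
The equality is Macdonald's formula \cite{Mac}, applied to $W$ and $W_{P'}$. Homogeneous lifts of a basis span $\OO$ over $\Z[q,h]$ by the graded Nakayama lemma. They are independent because $(q,h)$ is a regular sequence on $\OO\otimes\Q$.

(2) Consider a $k$-point of $\OO[q\inv]$. It satisfies
\[
\xi(\Ad(\dot wu)\inv x)=\psi_q(x)\qquad\text{for all }x\in\uu .
\]
For $x$ in the nilradical of $P$ these are the equations $E_\alpha=0$, and for $x\in\uu_L$ the identity is automatic. Write $\dot wu=u'\dot vb'$ with $u'\in U$ and $b'\in B_-$. As $\psi_q$ is invariant under $U$, we get $\xi(\Ad(\dot vb')\inv x)=\psi_q(x)$. If $v\inv\alpha_i<0$, then $x=e_i$ gives $0=q_i$, which is false. So $v=1$ and $u\in Y$. This shows that $\Delta$ is a unit, and the last assertion follows from Lemma~\ref{l:fields}.
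\end{proof}

\begin{lemma}\label{l:generic}
Let $k$ be a field. Specialise $q$ and $h$ to $k$, so that all $q_i$ and all $\langle h,\alpha^\vee\rangle$ are nonzero. Then the resulting fibre of $\OO[q\inv]$ is spanned over $k$ by the $\gamma^\mu$ with $\mu\in Q$.
\end{lemma}

\begin{proof}
A finite monomorphism is a closed immersion. So it suffices to show that two points $u,u'$ of the fibre, with values in a $k$-algebra, are equal if all $\gamma^\mu$ with $\mu\in Q$ agree on them. By Lemma~\ref{l:basic} we have $\xi_q\circ\Ad(b)=\xi=\xi_q\circ\Ad(b')$. Hence $b\inv b'=cg$, with $c$ central, $g\in U_-$ and $\xi\circ\Ad(g)=\xi$.

Write $g$ as a product of elements of the root subgroups for $-\alpha$, with parameters $g_\alpha$. If $g_\beta=0$ for all $\beta$ of height less than $\hgt\alpha$, then
\[
0=\xi(\Ad(g)e_\alpha)-\xi(e_\alpha)=\pm g_\alpha\langle h,\alpha^\vee\rangle .
\]
By induction $g=1$. Now $u_1\inv u_1'=\dot w\,(c\,u\,u'^{-1})\,\dot w\inv$ lies in $U\cap B_-=\{1\}$. Therefore $u=u'$.
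\end{proof}

\section{The Gauss-Manin system}\label{s:GM}

For any vector field $\zeta$ on $Y$, Cartan's formula gives
\begin{equation}\label{e:cartan}
D\iota_\zeta+\iota_\zeta D=\hbar\mathcal L_\zeta+\eta(\zeta).
\end{equation}
Let $K^+\subset K$ be the $\Z[U']\otimes\A$-span of the forms $\iota_{\zeta_{\beta_1}}\cdots\iota_{\zeta_{\beta_r}}\omega$, where $\{\beta_1,\dots,\beta_r\}$ runs over the subsets of $R'$. By Lemma~\ref{l:fields}(1), these forms are a basis.

\begin{prop}\label{p:plus}
$K^+$ is a subcomplex, and its cohomology vanishes in degrees $j\neq n$. The module $\G^+=H^n(K^+)$ satisfies $\G^+/\hbar\G^+=\OO$. It is free over $\A$, with a homogeneous basis of degrees $\ell(v)$, $v\in W^P$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:fields} and the identity $[\mathcal L_\zeta,\iota_{\zeta'}]=\iota_{[\zeta,\zeta']}$, the operators $\iota_{\zeta_\alpha}$, $\mathcal L_{\zeta_\alpha}$ and $\eta(\zeta_\alpha)$ preserve $K^+$. Since $D$ kills top forms, \eqref{e:cartan} and induction on $r$ show that $DK^+\subset K^+$. The same formula identifies $K^+/\hbar K^+$ with the Koszul complex of the $E_\alpha$.

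By Proposition~\ref{p:O} and the long exact sequence, $\hbar$ is surjective on $H^j(K^+)$ for $j<n$. It is injective on $\G^+$, with cokernel $\OO$. The grading of $K^+$ is bounded below and $\deg\hbar=1$. Hence $H^j(K^+)=0$ for $j<n$, and a homogeneous basis of $\OO$ lifts to a basis of $\G^+$.
\end{proof}

The operator $\nabla_i$ does not preserve $K^+$, so we change it by a homotopy. Let $\theta_i$ be the vector field that multiplies a function of weight $\nu$ by $\langle\nu,\varpi^\vee_{i^*}\rangle$. For $i\in J$ we have $w\varpi_{i^*}^\vee=-\varpi_i^\vee$, so \eqref{e:torus} gives
\[
\eta(\theta_i)=\chi_i-q_i\psi_i(u_1),\qquad\text{where}\quad \chi_i=\psi_{i^*}(u)+\langle h,\varpi_i^\vee+\varpi_{i^*}^\vee\rangle\in\Z[U'][h].
\]
By \eqref{e:cartan}, $\nabla_i$ is homotopic to the chain map
\begin{equation}\label{e:nablaprime}
\nabla_i'=\hbar\,(q_i\partial_{q_i}+\mathcal L_{\theta_i})+\chi_i .
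\end{equation}
This operator preserves $K^+$, because $\omega$ and the $\zeta_\alpha$ are weight vectors.

\begin{lemma}\label{l:det}
Let $\varphi$ be a homogeneous $\A_q$-linear map between graded free $\A_q$-modules of rank $N$. Suppose it intertwines operators $\nabla_i$, $i\in J$, that satisfy $[\nabla_i,c]=\hbar q_i\partial_{q_i}c$ for $c\in\A_q$. If $\varphi$ is bijective modulo $\hbar$, then it is bijective.
\end{lemma}

\begin{proof}
The determinant $\delta$ of $\varphi$ in homogeneous bases is homogeneous, and it is a unit modulo $\hbar$. Taking top exterior powers gives $\hbar q_i\partial_{q_i}\delta=c_i\delta$ with $c_i\in\A_q$. Comparing the highest and the lowest powers of each $q_j$ shows that $c_i$ is independent of $q$. So $\delta$ is a joint eigenvector of the $q_i\partial_{q_i}$, that is, $\delta=q^d\delta_0(h,\hbar)$. As $\delta_0$ is homogeneous and $\delta_0(h,0)=\pm1$, we have $\delta_0=\pm1$.
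\end{proof}

\begin{prop}\label{p:free}
We have $H^j(K)=0$ for $j\neq n$, and $\G=\G^+[q\inv]$. In particular $\G^+$ is the $\A$-span in $\G$ of the classes $[f\omega]$ with $f\in\Z[U']$, and it is stable under the $\nabla_i$.
\end{prop}

\begin{proof}
Put $K_m=\Delta^{-m}K^+[q\inv]$. By Lemma~\ref{l:fields}(1), $K$ is the increasing union of the $K_m$. Conjugating $D$ by $\Delta^{-m}=\gamma^{m\rho}$ replaces $h$ by $h-m\hbar\rho$. Therefore $K_m$ is a subcomplex, and it is isomorphic to $K_0$ by a map that is semilinear for this substitution. So $K_m$ has cohomology only in degree $n$, where it is graded free of rank $N$ over $\A_q$.

The operators \eqref{e:nablaprime} preserve each $K_m$. Modulo $\hbar$, the map $H^n(K_m)\to H^n(K_{m+1})$ is multiplication by $\Delta$ on $\OO[q\inv]$, which is bijective by Proposition~\ref{p:O}(2). By Lemma~\ref{l:det} the map itself is bijective. Passing to the union proves the proposition.
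\end{proof}

This proves Theorem~\ref{t:main}(1).

\section{The $A$-model and $B$-model connections}\label{s:compare}

We now recall the complex mirror theorem. Let $\mathrm{Gr}$ be the affine Grassmannian of the simply connected cover of $G^\vee$. Its torus fixed points are the $t^\mu$ with $\mu\in Q$. Let
\[
\Psi:H_*^{T^\vee\times\C^*}(\mathrm{Gr},\C)\to H_q\otimes\C
\]
be the $\C[h,\hbar]$-linear Peterson-Lam-Shimozono map. It sends each affine Schubert class to zero or to a class $q^d\sigma_v$, and every $v\in W^P$ occurs \cite{LS}.

\begin{theo}[{Chow \cite[Theorem~1.2]{Ch2}; see also \cite[Theorem~5.2]{Ch3}}]\label{t:chow}
There is an $\A_q\otimes\C$-linear isomorphism $\Phi:\G\otimes\C\to H_q\otimes\C$ with the following properties.
\begin{enumerate}
\item[(a)] It commutes with the $\nabla_i$ and sends $[\omega]$ to $1$.
\item[(b)] Modulo $\hbar$ it is a ring isomorphism from the Jacobi ring to quantum cohomology.
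\item[(c)] The classes $\Phi[\gamma^\mu\omega]$, $\mu\in Q$, span the same $\A_q$-module as the classes $\Psi[t^\mu]$.
\end{enumerate}
\end{theo}

Chow's operators are our $\nabla_i-\langle h,\varpi_i^\vee\rangle$, on both sides. Property (c) is his statement that $\Phi$ intertwines the shift operators, applied to $[\omega]$. Up to monomials in $q$, the shifts of $[\omega]$ are the $[\gamma^\mu\omega]$. The shifts of $1$ are the $\Psi[t^\mu]$, see \cite[Sections~1.2 and~3.3]{Ch2}.

We also need the standard relation between the two bases of localised equivariant homology \cite[Chapter~XI]{Kum}. Each $[t^\mu]$ is a $\Z[h,\hbar]$-combination of affine Schubert classes. Conversely, each affine Schubert class is a combination of the $[t^\mu]$ with coefficients in $\Z[h,\hbar]$ localised at the affine roots $\langle h,\alpha^\vee\rangle+m\hbar$, $m\in\Z$.

\begin{proof}[Proof of Theorem~\ref{t:main}(2) and (3)]
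By Proposition~\ref{p:free}, $\G$ is free of rank $N$ over $\A_q$. Let $\mathcal M\subset\G$ be the $\A_q$-span of the $[\gamma^\mu\omega]$ with $\mu\in Q$. Fix a prime $p$, and let the subscript $(p)$ denote localisation at the prime ideal $p\A_q$.

Every coroot is primitive in the coroot lattice, so $\langle h,\alpha^\vee\rangle$ is nonzero in $\F_p[h]$. Lemma~\ref{l:generic} with $k=\F_p(q,h)$ shows that the fibre of $\G/\mathcal M$ at the prime $(p,\hbar)$ vanishes. By Nakayama's lemma $\G/\mathcal M$ vanishes near this prime. Hence
\[
\mathcal M_{(p)}=\G_{(p)} .
\]
The affine roots are units at $(p)$ for the same reason. So (c) and the relation between the two bases give
\[
\Phi(\mathcal M)\subset H_q,\qquad \Phi(\mathcal M)_{(p)}=(H_q)_{(p)} .
\]
Let $g$ be the matrix of $\Phi\inv$ in the Schubert basis and a homogeneous basis of $\G^+$. We have shown that the entries of $g^{\pm1}$ lie in $(\A_q)_{(p)}$ for every $p$. They also lie in $\A_q\otimes\C$. By Gauss's lemma they lie in $\A_q$. Thus $\Phi(\G)=H_q$.

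Next let $H_0\subset H$ be the $\A$-span of the elements $\nabla_{i_1}\cdots\nabla_{i_r}1$. The fibre of $H$ at the prime $\mathfrak q=(q,\hbar)$ of $\A$ is the ring of $\Q(h)$-valued functions on the fixed points of $X$. The $\sigma_{s_i}$ separate these points, so they generate this ring. Hence $(H_0)_{\mathfrak q}=H_{\mathfrak q}$, and $H/H_0$ is a graded torsion module. Property (a) determines $\Phi\inv$ on $H_0$ and shows that it preserves degrees there. It follows that $\Phi$ is unique and preserves degrees. This proves (2).

Since $\G^+$ is stable under the $\nabla_i$, we have $\Phi\inv(H_0)\subset\G^+$. Therefore the entries of $g$ lie in $\A_q\cap\A_{\mathfrak q}=\A$. The unit $\det g$ of $\A_q$ then has the form $\pm q^d$ with all $d_i\geq0$. The two bases have the same degrees by Proposition~\ref{p:plus}, so $\det g$ has degree zero, and $d=0$. Thus $\Phi(\G^+)=H$, which is (3).
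\end{proof}

\begin{cor}\label{c:all}
\begin{enumerate}
\item For every $\A_q$-algebra $C$, the complex $K\otimes_{\A_q} C$ has cohomology only in degree $n$, where it is $H_q\otimes_{\A_q}C$. In particular this group has dimension $N$ over any field, at all values of $h$ and $\hbar$ and all nonzero values of the $q_i$.
\item $\Phi$ induces a ring isomorphism
\[
\Z[U'][q,h]/(E_\alpha:\alpha\in R')\overset{\sim}\longrightarrow\qH^*_{T^\vee}(X,\Z)
\]
sending $\chi_i$ to $\sigma_{s_i}$. The Jacobi ring is isomorphic to $\qH^*_{T^\vee}(X,\Z)[q\inv]$.
\item For every prime $p$, the $p$-curvature $\nabla_i^p-\hbar^{p-1}\nabla_i$ of the Dubrovin connection modulo $p$ corresponds under $\Phi$ to multiplication by $(q_i\partial_{q_i}\W)^p$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) holds because $K$ is a bounded complex of flat modules that resolves a free module. For (2), reduce $\G^+\cong H$ modulo $\hbar$ and use (b) and \eqref{e:nablaprime}. For (3), put $\theta=q_i\partial_{q_i}$ and $f=\theta\W$. Modulo $p$ we have $\theta^p=\theta$ and $\theta f=f$. Jacobson's formula $(\hbar\theta+f)^p=\hbar^p\theta^p+f^p+\hbar^{p-1}\theta^{p-1}(f)$ gives the claim.
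\end{proof}

\begin{remark}
At $h=0$, the connection in the $\hbar$-direction is on both sides the grading operator minus $\hbar\inv\sum_i\deg(q_i)\nabla_i$. So $\Phi$ respects it as well.
\end{remark}

\section{Pl\"ucker coordinates and Schubert classes}\label{s:plucker}

In this section we prove Theorem~\ref{t:plucker}. Since $\G$ is free, we may work over $\Q$. We first derive a recursion for the classes of all Pl\"ucker coordinates, and then show that it forces $\Phi$ to be equivariant for the Weyl group.

\subsection{A Chevalley formula on the mirror}
Fix an invariant form $\kappa$ on $\g_\Q$ that induces a positive definite form $(\ ,\ )$ on weights, and put $c_j=(\alpha_j,\alpha_j)/2$. For a weight $\nu$, let $\nu^\sharp$ be the element of the Cartan subalgebra with $\kappa(\nu^\sharp,\cdot)=\nu$. Then $\xi_q=\kappa(\Xi_q,\cdot)$, where $\Xi_q=h^\sharp+\sum_{j\in I}q_jc_jf_j$.

Let $\lambda$ be dominant and fixed by $W_{P'}$. The linear form $\phi=y_\lambda^*\dot w\inv$ gives the coefficient of the lowest weight $-\lambda^*$. For $g\in U$ it satisfies
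\begin{equation}\label{e:phi}
\phi g=\phi,\qquad \phi f_jg=\phi f_j+\langle\lambda^*,\alpha_j^\vee\rangle\,\psi_j(g)\,\phi,
\end{equation}
and $\phi f_j=0$ for $j\in I_P$. For $y\in V_\lambda$ and $k\in J$ define
\[
p_y(u)=\langle y_\lambda^*,uy\rangle=\langle\phi,\dot wuy\rangle,\qquad p^k_y(u)=\langle\phi,f_k\dot wuy\rangle .
\]
By \eqref{e:phi} these functions on $U$ are left invariant under $U_{L'}$. Hence $\partial_xp_y=p_{xy}$ and $\partial_xp^k_y=p^k_{xy}$ for $x\in\uu$. If $y$ has weight $\mu$, then
\begin{equation}\label{e:degrees}
\deg p_y=\hgt(\lambda-\mu),\qquad \deg p^k_y=\hgt(\lambda-\mu)+1-\deg q_k .
\end{equation}
By the Borel-Weil theorem, every weight vector of $\Q[U']$ is $p_y$ for some $\lambda$ and some weight vector $y$.

Put $f=\sum_{j\in I} c_jf_j$. Define an operator $M$ on $V_\lambda[h,\hbar]$, and an operator $\nabla_\lambda$ on both $\G$ and $H$, by
\begin{gather*}
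My=fy+\Big((h,\mu)+\frac\hbar2\big(|\lambda|^2-|\mu|^2\big)\Big)y\qquad\text{for $y$ of weight $\mu$},\\
\nabla_\lambda=\sum_{k\in J}(\lambda^*,\alpha_k)\nabla_k-(\lambda^*,h).
\end{gather*}

\begin{prop}\label{p:chev}
The $\Q[h,\hbar]$-linear map $\varphi:\Q[U'][h,\hbar]\to H\otimes\Q$ given by $\varphi(F)=\Phi[F\omega]$ satisfies, for all $\lambda$ and $y$,
\begin{equation}\label{e:rec}
\nabla_\lambda\varphi(p_y)=\varphi(p_{My})-\sum_{k\in J}c_kq_k\,\varphi(p_y^k).
\end{equation}
\end{prop}

\begin{proof}
Let $y$ have weight $\mu$. Define $z\in\g\otimes\Q[U']$ by $\kappa(z,x)=p_{xy}$ for all $x\in\g$, and put $\zeta=\partial_{z_+}$. Since $ub\inv=\dot w\inv u_1\inv$, we have $\kappa(\Ad(b)z,x)=\langle\phi,xby\rangle$. Lemma~\ref{l:basic} and \eqref{e:phi} give
\begin{align*}
\eta(\zeta)&=p_{fy}+(h,\mu)p_y-\langle\phi,\Xi_qu_1\dot wuy\rangle\\
&=p_{fy}+(h,\mu+\lambda^*)p_y-\sum_{k\in J}(\lambda^*,\alpha_k)\,q_k\psi_k(u_1)\,p_y-\sum_{k\in J}c_kq_kp^k_y .
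\end{align*}
For $\alpha>0$ let $e^\alpha\in\g_{-\alpha}$ satisfy $\kappa(e_\alpha,e^\alpha)=1$. Then $\zeta=\sum_{\alpha>0}p_{e^\alpha y}\partial_{e_\alpha}$, so
\[
\dv(\zeta)=\sum_{\alpha>0}p_{e_\alpha e^\alpha y}+\zeta\log\gamma^\rho .
\]
The Casimir element acts on $V_\lambda$ by $(\lambda,\lambda+2\rho)$, which gives
\[
\sum_{\alpha>0}e_\alpha e^\alpha y=\Big((\lambda+\mu,\rho)+\tfrac12\big(|\lambda|^2-|\mu|^2\big)\Big)y .
\]
By Lemma~\ref{l:basic}, $\zeta\log\gamma^\rho=-(\lambda^*+\mu,\rho)\,p_y$. As $(\lambda^*,\rho)=(\lambda,\rho)$, we obtain $\dv(\zeta)=\frac12(|\lambda|^2-|\mu|^2)p_y$. Finally \eqref{e:cartan} gives $[\eta(\zeta)\omega]=-\hbar[\dv(\zeta)\omega]$, and applying $\Phi$ yields \eqref{e:rec}.
\end{proof}

\subsection{A flat functional}
The group $W$ acts on $H$ through its left action on $X$, see \cite{MNS}. This action is semilinear in $h$, fixes $q$ and $\hbar$, and preserves the quantum product. For $v\in W^{P'}$ it satisfies
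\begin{equation}\label{e:stau}
s_i\tau_v=\tau_v+h_i\tau_{s_iv}\ \text{ if } s_iv<v,\qquad s_i\tau_v=\tau_v\ \text{ otherwise}.
\end{equation}
The classes $\sigma_{s_k}-\langle h,\varpi_k^\vee\rangle$ are invariant, so $W$ commutes with $\nabla_\lambda$. The equivariant quantum Chevalley formula \cite{Mih} has the form
\begin{equation}\label{e:Achev}
\nabla_\lambda\tau_v=(v\lambda,h)\,\tau_v+\sum_{e,v'}n_{e,v'}\,q^e\tau_{v'},
\end{equation}
where $n_{e,v'}\in\Q$ and the sum is over pairs with $\deg q^e+\ell(v')=\ell(v)+1$.

Let $o=w_0P^\vee$. The Dubrovin connection is flat, and the eigenvalues of its residues at $q=0$ do not differ by nonzero multiples of $\hbar$. So there is an $\A$-linear map
\[
\J=\sum_dq^d\J_d:H\otimes\Q\to\Q(h,\hbar)[[q]]
\]
with $\J(\nabla_ka)=(\hbar q_k\partial_{q_k}+\sigma_{s_k}|_o)\J(a)$, and with $\J_0(a)=a|_o$ for $a$ independent of $q$. It is the component at $o$ of Givental's fundamental solution \cite{Giv}. In particular
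\begin{equation}\label{e:Jflat}
\J_d(\nabla_\lambda a)=\big((\lambda,h)+c\hbar\big)\J_d(a)\quad\text{for some } c\in\Q\text{ depending on $\lambda$ and $d$}.
\end{equation}

\begin{lemma}\label{l:J}
\begin{enumerate}
\item If $q^e$ is a monomial of least degree occurring in a nonzero element $a\in H\otimes\Q$, then $\J_e(va)\neq0$ for some $v\in W$.
\item If a $\Q[h,\hbar]$-linear map $\varphi':\Q[U'][h,\hbar]\to H\otimes\Q$ satisfies \eqref{e:rec} and $\varphi'(1)=0$, then $\J\circ\varphi'=0$.
\item If $F\in\Q[U']$ is homogeneous of positive degree and $\deg q^d\leq\deg F$, then $\J_d(\varphi(F))=0$.
\item If $v\ne1$ and $\deg q^d\leq\ell(v)$, then $\J_d(\tau_v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a_e$ be the coefficient of $q^e$ in $a$. By minimality $\J_e(va)=(va_e)|_o$. Some fixed point restriction of $a_e$ is nonzero, and $W$ is transitive on the fixed points.

(2) and (3). Let $j_d$ stand for $\J_d\circ\varphi'$ or $\J_d\circ\varphi$. For $y$ of weight $\mu$, equations \eqref{e:rec} and \eqref{e:Jflat} give
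\[
\big((\lambda-\mu,h)+c'\hbar\big)\,j_d(p_y)=j_d(p_{fy})-\sum_{k\in J}c_k\,j_{d-1_k}(p^k_y)
\]
with $c'\in\Q$. Here $1_k$ is the $k$-th unit vector, and $j_{d-1_k}=0$ if $d_k=0$. The factor on the left is nonzero when $\mu\neq\lambda$. We use induction on $\deg q^d$, for all $\lambda$ at once. For fixed $d$ and $\lambda$ we use descending induction on $\hgt(\lambda-\mu)$, which is bounded on $V_\lambda$.

In case (2) the right hand side vanishes by induction, and for $\mu=\lambda$ the function $p_y$ is constant. In case (3) suppose $\deg q^d\leq\hgt(\lambda-\mu)$ and $\mu\ne\lambda$. Then $\deg q^d<\deg p_{fy}$. If $d_k>0$, then $0\le\deg q^{d-1_k}<\deg p_y^k$ by \eqref{e:degrees}. So the right hand side again vanishes by induction.

(4) Choose $\lambda$ with stabiliser exactly $W_{P'}$. By \eqref{e:Achev} and \eqref{e:Jflat}, a nonzero multiple of $\J_d(\tau_v)$ is a combination of terms $\J_{d-e}(\tau_{v'})$ with $0\le\deg q^{d-e}<\ell(v')$. These vanish by induction on $\deg q^d$ and descending induction on $\ell(v)$.
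\end{proof}

\subsection{The Weyl group action}
Put $t_r=h_i(h_i-\hbar)\cdots(h_i-(r-1)\hbar)/r!$. Define a bijective operator $s_i$ on $\Q[U'][h,\hbar]$ by
\[
s_i\big(c(h,\hbar)F\big)=c(s_ih,\hbar)\sum_{r\geq0}t_r\,\partial_{e_i}^{\,r}F,\qquad F\in\Q[U'].
\]
Define $s_i$ on $V_\lambda[h,\hbar]$ by the same formula, with $e_i$ in place of $\partial_{e_i}$. Then $s_i1=1$, $s_ip_y=p_{s_iy}$ and $s_ip_y^k=p^k_{s_iy}$. These operators are a form of the classical intertwiners between Verma modules.

\begin{prop}\label{p:weyl}
We have $\varphi\circ s_i=s_i\circ\varphi$.
\end{prop}

\begin{proof}
We first check that $s_i$ commutes with $M$. Decompose $\mu$ into a multiple of $\alpha_i$ and a vector orthogonal to $\alpha_i$. This writes $M$ as $c_iM_i(h_i)$ plus terms that commute with $e_i$ and are invariant under $h\mapsto s_ih$, where
\[
M_i(h_i)=f_i+\tfrac12h_i\alpha_i^\vee-\tfrac14\hbar(\alpha_i^\vee)^2 .
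\]
Put $T_i=\sum_r t_re_i^r$. We need $M_i(h_i)T_i=T_iM_i(-h_i)$. Apply the difference of the two sides to a vector $y$ with $\alpha_i^\vee y=my$. Since $[e_i^{r+1},f_i]y=(r+1)(m+r)e_i^ry$, the component of weight $m+2r$ is
\[
(m+r)\big((h_i-r\hbar)t_r-(r+1)t_{r+1}\big)e_i^ry=0 .
\]

It follows that if a map $\varphi'$ satisfies \eqref{e:rec}, then so does $s_i\circ\varphi'\circ s_i$. In particular $\varphi'=\varphi-s_i\circ\varphi\circ s_i$ satisfies \eqref{e:rec} and kills $1$. The same is then true of
\[
s_{i_1}\cdots s_{i_r}\circ\varphi'\circ s_{i_r}\cdots s_{i_1}
\]
for every word $i_1,\dots,i_r$. By Lemma~\ref{l:J}(2) and the bijectivity of the $s_j$, we get $\J(v\varphi'(F))=0$ for all $v\in W$ and all $F$. So $\varphi'=0$ by Lemma~\ref{l:J}(1). Since $s_i^2=1$ on $H$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plucker}]
The condition is necessary because $\Phi$ preserves degrees. Conversely suppose $\hgt(\lambda-v\lambda)=\ell(v)$. We use induction on $\ell(v)$. For $v=1$ both sides equal $1$, so let $v\neq 1$.

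By minimality of $v$, each letter of a reduced word for $v$ lowers the weight by a positive multiple of a simple root. By the hypothesis, each multiple is $1$. Therefore, if $s_iv<v$, then $s_iv$ also satisfies the hypothesis and $\langle v\lambda,\alpha_i^\vee\rangle=-1$. In that case $e_i$ maps $\dot vy_\lambda$ to $\dot s_i\inv\dot vy_\lambda$, and $e_i^2$ kills it. If $s_iv>v$, then $e_i\dot vy_\lambda=0$. Thus
\[
s_ip_{v,\lambda}=p_{v,\lambda}+h_ip_{s_iv,\lambda}\ \text{ if } s_iv<v,\qquad s_ip_{v,\lambda}=p_{v,\lambda}\ \text{ otherwise}.
\]
Compare this with \eqref{e:stau}. By Proposition~\ref{p:weyl} and induction, the element $a=\varphi(p_{v,\lambda})-\tau_v$ is $W$-invariant. It lies in $H$ by Theorem~\ref{t:main}(3), and it is homogeneous of degree $\ell(v)$. If $a\ne0$, then Lemma~\ref{l:J}(1) gives $\J_e(a)\neq0$ for some $e$ with $\deg q^e\leq\ell(v)$. This contradicts parts (3) and (4) of that lemma. Hence $a=0$.
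\end{proof}

\section{The mirror to an odd quadric}

We finish by writing out the results for $X=Q_{2m-1}$ with $m\ge2$. Here $G=\mathrm{Sp}_{2m}$ and $J=\{1\}$. We use the basis $v_1,\dots,v_{2m}$ and the Chevalley generators of \cite[Section~4.1]{PR}.

\vskip .2cm
\paragraph{\bf The superpotential.} An element $u\in U'$ differs from the identity matrix only in its first row and last column. Its first row is $(1,p_1,\dots,p_{2m-1})$, and $u_{2m-j,2m}=(-1)^{j+1}p_j$ for $1\leq j\leq 2m-2$. The element $\dot w$ sends $v_1$ to $v_{2m}$ and $v_{2m}$ to $-v_1$, and it negates the other basis vectors. Put $p_0=1$ and
\[
\delta_l=\sum_{r=0}^l(-1)^{l-r}p_rp_{2m-1-r}.
\]
For $1\leq j\leq m$, the lower right $j\times j$ minor of $\dot wu$ is $\gamma^{-\varpi_j}=\delta_{j-1}$. Replacing the top row of this minor by the preceding row gives $-p_1$ for $j=1$, and $-p_jp_{2m-j}$ for $j\geq2$. The quotient of the two minors is $-\psi_j(u_1)$. Since $\psi(u)=p_1$, we obtain
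\[
\W=p_1+\sum_{l=1}^{m-1}\frac{p_{l+1}p_{2m-1-l}}{\delta_l}+q\frac{p_1}{p_{2m-1}},\qquad
\omega=\pm\frac{dp_1\wedge\dots\wedge dp_{2m-1}}{\delta_0\delta_1\cdots\delta_{m-1}} .
\]
This is the canonical LG model of \cite{PR}, now over $\Z$.

\vskip .2cm
\paragraph{\bf The connections.} The $p_j$ are the extremal Pl\"ucker coordinates for the minuscule weight $\varpi_1$. By Theorems~\ref{t:main} and~\ref{t:plucker}, the classes $[p_j\omega]$ form a basis of $\G$ over $\Z[q^{\pm1},h,\hbar]$, and $\Phi$ sends them to the equivariant Schubert classes $\tau_j$. Setting $h=0$, inverting $\hbar$ and extending scalars to $\C$, the map $\Phi\inv$ becomes the embedding of \cite[Theorem~11.1]{PR}.

\vskip .2cm
\paragraph{\bf The Jacobi ring of $Q_3$.} Let $m=2$ and $h=0$. By Corollary~\ref{c:all} and the quantum multiplication table of $Q_3$, the Jacobi ring over $\Z$ is
\[
\Z[q^{\pm1}][p_1,p_2]/(p_1^2-2p_2,\ p_2^2-qp_1),\qquad p_3=p_1p_2-q .
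\]
Over an algebraically closed field of characteristic different from $2$ and $3$, there are four distinct critical points. In characteristic $2$ the ring becomes $\F_2[q^{\pm1}][p_2]/(p_2^4)$, so the only critical point is $(p_1,p_2,p_3)=(0,0,q)$. The classes $[\omega]$, $[p_1\omega]$, $[p_2\omega]$, $[p_3\omega]$ remain a basis of the Gauss-Manin system in every characteristic.

\begin{thebibliography}{HLYZZ}

\bibitem[Ch1]{Ch1} C.~H. Chow. On D.~Peterson's presentation of quantum cohomology of $G/P$. arXiv:2210.17382.

\bibitem[Ch2]{Ch2} C.~H. Chow. The $D_\hbar$-module mirror conjecture for flag varieties. arXiv:2311.15523.

\bibitem[Ch3]{Ch3} C.~H. Chow. Gamma conjecture I for flag varieties. arXiv:2501.13221.

\bibitem[Giv]{Giv} A.~Givental. Equivariant Gromov-Witten invariants. \emph{Internat. Math. Res. Notices}, 13:613--663, 1996.

\bibitem[HLYZZ]{HLYZZ} T.~Hinault, C.~Li, T.~Y. Yu, C.~Zhang and S.~Zhang. Unfolding of equivariant F-bundles and application to the mirror symmetry of flag varieties. arXiv:2505.09950.

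\bibitem[Hu]{Hu} X.~Hu. Mirror symmetry for quadric hypersurfaces. arXiv:2204.07858.

\bibitem[Kos]{Kos} B.~Kostant. Flag manifold quantum cohomology, the Toda lattice, and the representation with highest weight $\rho$. \emph{Selecta Math.}, 2:43--91, 1996.

\bibitem[Kum]{Kum} S.~Kumar. \emph{Kac-Moody groups, their flag varieties and representation theory}. Birkh\"auser, 2002.

\bibitem[LRYZ]{LRYZ} C.~Li, K.~Rietsch, M.~Yang and C.~Zhang. A Pl\"ucker coordinate mirror for partial flag varieties and quantum Schubert calculus. arXiv:2401.15640.

\bibitem[LS]{LS} T.~Lam and M.~Shimozono. Quantum cohomology of $G/P$ and homology of affine Grassmannian. \emph{Acta Math.}, 204:49--90, 2010.

\bibitem[LT]{LT} T.~Lam and N.~Templier. The mirror conjecture for minuscule flag varieties. \emph{Duke Math. J.}, 173:75--175, 2024.

\bibitem[Mac]{Mac} I.~G. Macdonald. The Poincar\'e series of a Coxeter group. \emph{Math. Ann.}, 199:161--174, 1972.

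\bibitem[Mih]{Mih} L.~C. Mihalcea. On equivariant quantum cohomology of homogeneous spaces: Chevalley formulae and algorithms. \emph{Duke Math. J.}, 140:321--350, 2007.

\bibitem[MNS]{MNS} L.~C. Mihalcea, H.~Naruse and C.~Su. Left Demazure-Lusztig operators on equivariant (quantum) cohomology and K-theory. \emph{Int. Math. Res. Not.}, 2022(16):12096--12147.

\bibitem[MR]{MR} B.~R. Marsh and K.~Rietsch. The $B$-model connection and mirror symmetry for Grassmannians. \emph{Adv. Math.}, 366:107027, 2020.

\bibitem[Pet]{Pet} D.~Peterson. Quantum cohomology of $G/P$. Lecture course, MIT, 1997.

\bibitem[PR]{PR} C.~Pech and K.~Rietsch. A comparison of Landau-Ginzburg models for odd dimensional quadrics. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)}, 13(3):249--291, 2018. arXiv:1306.4016.

\bibitem[PRW]{PRW} C.~Pech, K.~Rietsch and L.~Williams. On Landau-Ginzburg models for quadrics and flat sections of Dubrovin connections. \emph{Adv. Math.}, 300:275--319, 2016.

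\bibitem[Rie]{Rie} K.~Rietsch. A mirror symmetric construction of $qH^*_T(G/P)_{(q)}$. \emph{Adv. Math.}, 217:2401--2442, 2008.

\bibitem[Spr]{Spr} T.~A. Springer. \emph{Linear algebraic groups}, second edition. Birkh\"auser, 1998.

\bibitem[Ste]{Ste} J.~R. Stembridge. Minuscule elements of Weyl groups. \emph{J. Algebra}, 235:722--743, 2001.

\bibitem[SW]{SW} P.~Spacek and C.~Wang. Canonical Landau-Ginzburg models for cominuscule homogeneous spaces. arXiv:2410.05070.

\bibitem[YZ]{YZ} Z.~Yun and X.~Zhu. Integral homology of loop groups via Langlands dual groups. \emph{Represent. Theory}, 15:347--369, 2011.

\end{thebibliography}
\end{document}
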